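# A short Chern–Simons proof of the classification of transitive vertex algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chebotarov proved that the gerbe of vertex extensions of a transitive Lie algebroid $\mathcal L$ with an invariant pairing has class $ch_2(\Omega^1_X)-\frac12p_1(\mathcal L)$. We give a direct, coordinate-free proof from Cartan calculus. It uses neither the classification of chiral differential operators nor that of Courant extensions, and it reproves both. All local vertex extensions are realized inside one sheaf, and the two terms of the formula come from a single Chern–Simons cochain.

## 1. Introduction

Let $X$ be a smooth complex variety, with sheaves $\mathcal O,\mathcal T,\Omega^p$. Let $\pi:\mathcal L\to\mathcal T$ be a transitive Lie algebroid. Let $\langle\,,\rangle$ be a symmetric, $\mathcal O$-bilinear, $\mathcal L$-invariant pairing on $\mathfrak g=\ker\pi$. We do not assume that $\mathfrak g$ is locally free or that the pairing is nondegenerate. The main theorem of [Ch] says that the gerbe of vertex extensions of $(\mathcal L,\langle\,,\rangle)$ has class
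$$ch_2(\Omega^1)-\tfrac12\,p_1(\mathcal L,\langle\,,\rangle)\ \in\ H^2(X,\Omega^2\to\Omega^{3,cl}).$$

**Previous results.** The only proof of the general case that I know is Chebotarov's. It has four ingredients.

1. The case $\mathcal L=\mathcal T$, that of chiral differential operators. Gorbounov, Malikov and Schechtman [GMS] proved it by computing changes of frame. Bressler [Br], following ideas of [BD], deduced it from item 2 and the differential graded vertex algebroid underlying the chiral de Rham complex.
2. Bressler's theorem [Br] that the gerbe of Courant extensions has class $-\frac12p_1$. This obstruction was found by Ševera [Se].
3. Bressler's theorem that both stacks are gerbes, and his criterion for local existence.
4. Baer sum and difference functors between vertex and Courant extensions, which show that the classes add.

**What is new.** The theorem is Chebotarov's. The contribution here is a proof that uses none of these four ingredients. Its only inputs are Cartan's formulas for Lie algebra cochains and the vanishing of $H^1(U,\Omega^1)$ for affine $U$.

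The idea is to give $\mathfrak g\oplus\operatorname{End}\Omega^1$ the pairing $\langle\,,\rangle-\operatorname{tr}$, and to let $\mathcal L$ act on $\Omega^1$ by Lie derivative. This action is not $\mathcal O$-linear in $\mathcal L$, but Chern–Simons calculus needs only $\mathbb C$-linearity. The failure of $\mathcal O$-linearity produces exactly the term that distinguishes vertex algebroids from Courant algebroids. So one Chern–Simons cochain gives the local extensions, and its transgression formula gives their gluing cocycle.

**Credit for the tools.** The twisted bracket of §3 is standard [Se]. Our construction imitates the reduction of an exact Courant algebroid on a principal bundle twisted by a Chern–Simons form [Se, BCG, GF, BH]. For $\mathcal L=\mathcal T$ it recovers formulas that Cheung [Che] obtained on smooth supermanifolds from the coordinate-change laws for chiral differential operators.

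## 2. Definitions and statement

### Vertex extensions

Sections act on functions and forms through their anchors. Thus $vwf$ means $\pi(v)(\pi(w)f)$, and $\iota_v$ means $\iota_{\pi(v)}$.

In the usual definition [GMS, Br, Ch], write $f*v$, $[v,w]$, $\langle v,w\rangle$ for $f_{(-1)}v$, $v_{(0)}w$, $v_{(1)}w$, and identify $f*\partial g$ with $f\,dg$. A *vertex extension* is then an exact sequence of sheaves of vector spaces
$$0\to\Omega^1\to\mathcal V\to\mathcal L\to0,\qquad v\mapsto\bar v,$$
with these three $\mathbb C$-bilinear operations. The pairing is symmetric and $\mathcal O$-valued, and the axioms are as follows, with $\omega\in\Omega^1$.

- **(V1)** $\overline{f*v}=f\bar v$, $\ \overline{[v,w]}=[\bar v,\bar w]$, $\ \langle v,\omega\rangle=\iota_v\omega$, and $\langle v,w\rangle=\langle\bar v,\bar w\rangle$ if $\bar v,\bar w\in\mathfrak g$.
- **(V2)** $[v,w]+[w,v]=d\langle v,w\rangle$ and $u\langle v,w\rangle=\langle[u,v],w\rangle+\langle v,[u,w]\rangle$.
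- **(V3)** $\langle f*v,w\rangle=f\langle v,w\rangle-vwf$.
- **(V4)** $[u,[v,w]]=[[u,v],w]+[v,[u,w]]$.
- **(V5)** $1*v=v$, $\ f*\omega=f\omega$, $\ [v,df]=d(vf)$, and
$$f*(g*v)-(fg)*v=(vf)\,dg+(vg)\,df,\qquad [u,f*v]=(uf)*v+f*[u,v].$$

A *map of extensions* is a $\mathbb C$-linear map inducing the identity on $\Omega^1$ and on $\mathcal L$. A *morphism* is a map of extensions that preserves the three operations.

**Lemma 1.** *Axioms (V1)–(V3) imply (V5). They also imply that a map of extensions preserving the pairing preserves $*$.*

*Proof.* By (V1), a section is determined by its image in $\mathcal L$ and its pairings with all local sections $w$. Together with (V3), this gives the second assertion and the first two identities in (V5).

In each remaining identity, both sides have the same image in $\mathcal L$. Pairing with $w$ and using (V2) and (V3) turns the three identities into
$$vwf-[v,w]f=wvf,$$
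$$vw(fg)-f\,vwg-g\,vwf=(vf)(wg)+(vg)(wf),$$
$$-uvwf+v[u,w]f=-vwuf-[u,v]wf.$$
These hold for all vector fields. ∎

### The class of the gerbe

We follow [Ch, §3.1]. For $\alpha\in\Omega^{3,cl}$, the twist $\mathcal V\dotplus\alpha$ is $\mathcal V$ with bracket $[v,w]+\iota_v\iota_w\alpha$. For $\beta\in\Omega^2$, put $e^\beta v=v+\iota_v\beta$.

Take vertex extensions $\mathcal V_i$ on an open cover, with isomorphisms $\phi_{ij}:\mathcal V_i\to\mathcal V_j\dotplus\alpha_{ij}$ on overlaps. Write $\phi_{jk}\phi_{ij}\phi_{ik}^{-1}=e^{\beta_{ijk}}$. The *class of the gerbe* is the class of the cocycle $(\alpha_{ij},\beta_{ijk})$. Part (ii) of the theorem below ensures that such data exist.

### Characteristic classes

A *connection* on $\mathcal L$ is an $\mathcal O$-linear splitting $\nabla$ of $\pi$. Its curvature is $F(\xi,\zeta)=[\nabla\xi,\nabla\zeta]-\nabla[\xi,\zeta]$. Pairings and brackets of forms include the wedge product. For example, $\langle a,b\rangle(\xi,\zeta)=\langle a\xi,b\zeta\rangle-\langle a\zeta,b\xi\rangle$ for 1-forms $a,b$.

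Choose local connections $\nabla_i$, with curvatures $F_i$, and put $a_{ij}=\nabla_j-\nabla_i$. The Čech–de Rham Chern–Weil cocycle of the pairing is
$$P_i=\langle F_i,F_i\rangle,\qquad P_{ij}=2\int_0^1\langle a_{ij},F_{\nabla_i+ta_{ij}}\rangle\,dt,\qquad P_{ijk}=\langle a_{ij},a_{jk}\rangle .$$
The signs are such that $dP_{ij}=P_j-P_i$ and $dP_{ijk}=P_{ij}+P_{jk}-P_{ik}$. In particular, local exactness of $\langle F,F\rangle$ does not depend on the connection. When $P_i=dh_i$, the *Pontryagin class* (see [Br, Appendix]) is
$$p_1(\mathcal L,\langle\,,\rangle)=\big[(P_{ij}+h_i-h_j,\ P_{ijk})\big]\in H^2(X,\Omega^2\to\Omega^{3,cl}).\tag{1}$$
For a vector bundle $E$ with Atiyah algebroid $\operatorname{At}E$, one has $ch_2(E)=\frac12p_1(\operatorname{At}E,\operatorname{tr})$. Here one may use the flat connections given by local frames, with $h_i=0$.

Call an open set $U$ *small* if it is affine, $\mathcal T|_U$ is free, and $\mathcal L|_U$ has a connection. Small open sets form a basis of the topology.

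**Theorem.**

*(i) Vertex extensions of $(\mathcal L,\langle\,,\rangle)$ exist on a small open set if and only if $\langle F,F\rangle$ is exact there.*

*(ii) On a small open set, any two vertex extensions become isomorphic after twisting one by a closed 3-form. The morphisms $\mathcal V\dotplus\alpha\to\mathcal V\dotplus\alpha'$ are exactly the maps $e^\beta$ with $d\beta=\alpha'-\alpha$.*

*(iii) If vertex extensions exist locally, the class of their gerbe is $ch_2(\Omega^1)-\frac12p_1(\mathcal L,\langle\,,\rangle)$.*

Part (iii) is [Ch, Theorem 1.1]. As in [Ch, §3.4], local existence is needed for the class to be defined.

## 3. The ambient sheaf

Regard $\mathcal L$ as a sheaf of Lie algebras over $\mathbb C$. For an $\mathcal L$-module $M$, let $C^p(M)$ be the sheaf of alternating **$\mathbb C$-multilinear** sheaf maps $\mathcal L^p\to M$. Put $C^p=C^p(\mathcal O)$. The Chevalley–Eilenberg differential, contractions and Lie derivatives satisfy Cartan's formulas
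$$L_x=d\iota_x+\iota_xd,\qquad [L_x,\iota_y]=\iota_{[x,y]},\qquad [L_x,L_y]=L_{[x,y]}.$$
Pullback along $\pi$ embeds $\Omega^\bullet$ in $C^\bullet$, compatibly with these operators. We reserve the word *form* for cochains that are pulled back from $\mathcal O$-multilinear maps on $\mathcal T$.

Put $\mathcal E=\mathcal L\oplus C^1$. For $\eta\in C^3$ and $B\in C^2$, define
$$\langle x+\varphi,y+\psi\rangle=\varphi(y)+\psi(x),\qquad e^B(x+\varphi)=x+\varphi+\iota_xB,$$
$$[x+\varphi,y+\psi]_\eta=[x,y]+L_x\psi-\iota_yd\varphi+\iota_x\iota_y\eta .$$
Sections of $\mathcal E$ contract with cochains through their $\mathcal L$-components. The next lemma is standard; we include the proof to show that $\mathcal O$-linearity plays no role.

**Lemma 2.** *This bracket and pairing satisfy (V2), and*
$$[u,[v,w]]-[[u,v],w]-[v,[u,w]]=\iota_u\iota_v\iota_w\,d\eta .$$
*The map $e^B$ preserves the pairing and carries $[\,,]_\eta$ to $[\,,]_{\eta+dB}$.*

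*Proof.* Let $u=x+\varphi$ and $v=y+\psi$. The first identity in (V2) follows from $L_x-\iota_xd=d\iota_x$. Next write
$$[u,w]_\eta=L_xw-\iota_wb_u,\qquad b_u=d\varphi+\iota_x\eta,$$
where $L_x$ acts on $\mathcal L$ by the bracket. The second identity in (V2) holds because $L_x$ is a derivation of the pairing and $b_u$ is alternating.

The same formula shows that the Jacobi defect is $\iota_w(b_{[u,v]}-L_xb_v+L_yb_u)$. This equals $\iota_w\iota_x\iota_yd\eta$, because
$$d\iota_x\iota_y=L_x\iota_y-L_y\iota_x-\iota_{[x,y]}+\iota_x\iota_yd.$$
Finally, $e^B$ preserves the pairing because $B$ is alternating, and
$$[e^Bu,e^Bv]_{\eta+dB}-e^B[u,v]_\eta=\iota_y(L_x-d\iota_x-\iota_xd)B=0.\qquad∎$$

## 4. The Chern–Simons cochain

The transitive Lie algebroid $\widetilde{\mathcal L}=\mathcal L\times_{\mathcal T}\operatorname{At}\Omega^1$ has kernel $\mathfrak k=\mathfrak g\oplus\operatorname{End}\Omega^1$. Give $\mathfrak k$ the invariant pairing
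$$(g+S,\ g'+S')=\langle g,g'\rangle-\operatorname{tr}(SS').$$
The Lie derivative on 1-forms defines a homomorphism of $\mathbb C$-Lie algebras that commutes with the anchors:
$$\lambda:\mathcal L\to\widetilde{\mathcal L},\qquad \lambda x=(x,\ L_x|_{\Omega^1}).$$
Let $\mathcal L$ act on $\mathfrak k$ through $\lambda$. Then $d$, $\iota_x$ and $L_x$ are graded derivations of the bracket and the pairing on $C^\bullet(\mathfrak k)$.

A local connection $\nabla$ on $\widetilde{\mathcal L}$ is a connection on $\mathcal L$ together with a connection on the bundle $\Omega^1$. Let $F$ be its curvature. Define $A\in C^1(\mathfrak k)$ and $CS(A)\in C^3$ by
$$Ax=\nabla(\pi x)-\lambda x,\qquad CS(A)=(A,dA)+\tfrac13(A,[A,A]).$$
Substituting $\nabla\pi=\lambda+A$ in the definition of curvature gives
$$F=dA+\tfrac12[A,A].$$
The cochain $A$ is in general not a form. However, $L_xA$ is one, since
$$(L_xA)(y)=[\lambda x,\nabla\pi y]-\nabla[\pi x,\pi y]$$
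is an $\mathcal O$-linear function of $\pi y$.

The following identity is the source of the term $-vwf$ in (V3):
$$(A(fx),Ay)=f\,(Ax,Ay)-xyf+\iota_x\nabla_y\,df.\tag{2}$$
To prove it, let $S\in\operatorname{End}\Omega^1$ be the map $\omega\mapsto(\iota_x\omega)\,df$. On $\Omega^1$ we have $L_{fx}=fL_x+S$, so $A(fx)=fAx-S$. Now
$$-(S,Ay)=\operatorname{tr}\big((\nabla_y-L_y)S\big)=\iota_x(\nabla_y-L_y)\,df=\iota_x\nabla_y\,df-xyf,$$
which proves (2).

We also need three familiar identities.

**Lemma 3.** *Let $\nabla+a$ be another connection, with cochain $A'=A+a$. Then*
$$d\,CS(A)=(F,F),\tag{3}$$
$$\iota_xCS(A)+d(Ax,A)=(L_xA,A)+2(Ax,F),\tag{4}$$
$$CS(A')-CS(A)+d(A,A')=2\int_0^1(a,F_{\nabla+ta})\,dt.\tag{5}$$

*Proof.* The pairing is skew on 1-cochains, and $[A,[A,A]]=0$. Both sides of (3) equal $(dA,dA)+(dA,[A,A])$.

For (4), add the two equations
$$\iota_xCS(A)=(Ax,dA)+(\iota_xdA,A)+(Ax,[A,A]),\qquad d(Ax,A)=(d\iota_xA,A)+(Ax,dA).$$

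For (5), put $A_t=A+ta$. Then
$$\tfrac{d}{dt}CS(A_t)=(a,dA_t)+(A_t,da)+(a,[A_t,A_t])=2(a,F_{\nabla+ta})-d(A_t,a).$$
Integrate this polynomial identity in $t$, using $(A_t,a)=(A,A')$. ∎

## 5. The local extensions

Fix a small open set $U$ and a connection $\nabla$ on $\widetilde{\mathcal L}|_U$. For any $h\in\Omega^3(U)$, put
$$\eta=\tfrac12\big(CS(A)-h\big),\qquad sx=x+\tfrac12(Ax,A)\in\mathcal E,$$
$$\mathcal V(\nabla,h)=s(\mathcal L)\oplus\Omega^1\ \subset\ \mathcal E .$$
Give this sheaf the pairing of $\mathcal E$, the bracket $[\,,]_\eta$, and the product
$$f*(sx+\omega)=s(fx)+f\omega-\iota_x\nabla_{\bullet}\,df.$$
The last term is the 1-form $y\mapsto\iota_x\nabla_y\,df$.

**Proposition 4.** *The sheaf $\mathcal V(\nabla,h)$ is closed under the bracket and satisfies (V1)–(V3). It is a vertex extension if and only if $dh=(F,F)$.*

*Proof.* The brackets $[sx,\omega]=L_x\omega$, $[\omega,sx]=-\iota_xd\omega$ and $[\omega,\omega']=0$ are forms. By (4),
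$$\begin{aligned}
2\big([sx,sy]_\eta-s[x,y]\big)
&=L_x(Ay,A)-(A[x,y],A)-\iota_y\big(d(Ax,A)+\iota_xCS(A)\big)-\iota_x\iota_yh\\
&=(\iota_yL_xA,A)+(Ay,L_xA)-\iota_y\big((L_xA,A)+2(Ax,F)\big)-\iota_x\iota_yh\\
&=2(L_xA,Ay)-2(Ax,\iota_yF)-\iota_x\iota_yh .
\end{aligned}$$
This is a form, because $L_xA$, $F$ and $h$ are forms. Hence the sheaf is closed under the bracket.

We have $\langle sx,sy\rangle=(Ax,Ay)$, and $Ax=-x$ for $x\in\mathfrak g$. This gives (V1). Identity (2) gives (V3). Lemma 2 gives (V2), and shows that (V4) holds exactly when $d\eta=0$. By (3), this means $dh=(F,F)$. Lemma 1 gives (V5). ∎

**Proposition 5.** *Every vertex extension $\mathcal W$ on $U$ is isomorphic to some $\mathcal V(\nabla,h)$.*

*Proof.* Put $\mathcal V=\mathcal V(\nabla,0)$, which satisfies (V1)–(V3). We first match the pairings.

Choose $x_1,\dots,x_n\in\mathcal L(U)$ lifting a basis of $\mathcal T$, and let $\omega^1,\dots,\omega^n$ be the dual basis. Put $v_k=sx_k$. Since $H^1(U,\Omega^1)=0$, each $x_k$ has a lift $w_k\in\mathcal W(U)$. After adding $\frac12\sum_l(\langle v_k,v_l\rangle-\langle w_k,w_l\rangle)\,\omega^l$ to $w_k$, we have $\langle w_k,w_l\rangle=\langle v_k,v_l\rangle$.

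For $v\in\mathcal V$, let $\phi v$ be the unique lift of $\bar v$ to $\mathcal W$ such that $\langle\phi v,w_k\rangle=\langle v,v_k\rangle$ for all $k$. Then $\phi$ is a map of extensions and $\phi v_k=w_k$. By (V3), it commutes with $*$.

The difference $\langle\phi v,\phi v'\rangle-\langle v,v'\rangle$ descends to $\mathcal L$ by (V1), and is $\mathcal O$-bilinear by (V3). It vanishes on $\mathfrak g\times\mathfrak g$ and whenever one argument is some $x_k$. It is therefore zero.

Identify $\mathcal W$ with $\mathcal V$ by $\phi$. Only the brackets can differ, and their difference takes values in $\Omega^1$. So
$$T(u,v,w)=\big\langle[u,v]_{\mathcal W}-[u,v]_{\mathcal V},\ w\big\rangle$$
is an $\mathcal O$-linear function of $\pi w$. By (V2), it is skew in $u,v$ and skew in $v,w$. Hence $T$ is a 3-form, and $[u,v]_{\mathcal W}=[u,v]_{\mathcal V}-\iota_u\iota_vT$. This says that $\mathcal W=\mathcal V(\nabla,2T)$. ∎

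## 6. Proof of the theorem

On each small open set, choose the connection on $\Omega^1$ to be the flat connection of a frame. Then $(F,F)$ is the Pontryagin form of the chosen connection on $\mathcal L$.

**(i)** This follows from Propositions 4 and 5.

**(ii)** The first assertion follows from the same propositions, since $\mathcal V(\nabla,h)\dotplus\alpha=\mathcal V(\nabla,h-2\alpha)$.

Let $\phi:\mathcal V\to\mathcal V$ be a map of extensions that preserves the pairing. Then $\beta(v,w)=\langle\phi v-v,w\rangle$ is skew, and is an $\mathcal O$-linear function of $\pi w$. So $\beta$ is a 2-form and $\phi=e^\beta$. By Lemmas 1 and 2, $e^\beta$ is a morphism $\mathcal V\dotplus\alpha\to\mathcal V\dotplus\alpha'$ exactly when $d\beta=\alpha'-\alpha$.

**(iii)** Cover $X$ by small open sets carrying connections $\nabla_i$ on $\widetilde{\mathcal L}$ and 3-forms $h_i$ with $dh_i=(F_i,F_i)$. Let $A_i,\eta_i,s_i,\mathcal V_i$ be the corresponding data from §§4–5. The difference $a_{ij}=A_j-A_i=\nabla_j-\nabla_i$ is a form. Put
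$$B_{ij}=-\tfrac12(A_i,A_j)\in C^2.$$
Then
$$\begin{aligned}
e^{B_{ij}}s_ix-s_jx&=\tfrac12\big((A_ix,A_i)-(A_ix,A_j)+(A_jx,A_i)-(A_jx,A_j)\big)\\
&=-\tfrac12(A_ix+A_jx,\ a_{ij}).
\end{aligned}\tag{6}$$
This is a form, so $e^{B_{ij}}$ restricts to a map of extensions $\mathcal V_i\to\mathcal V_j$. Set
$$\alpha_{ij}=\eta_i+dB_{ij}-\eta_j,\qquad \beta_{ijk}=B_{ij}+B_{jk}-B_{ik}.$$
Let $\widetilde P$ be the Chern–Weil cocycle of $\widetilde{\mathcal L}$ with the pairing $(\,,)$. By (5) and the identity $(A_j,A_j)=0$,
$$\alpha_{ij}=-\tfrac12\big(\widetilde P_{ij}+h_i-h_j\big),\qquad \beta_{ijk}=-\tfrac12(A_j-A_i,\ A_k-A_j)=-\tfrac12\widetilde P_{ijk}.$$
In particular both are forms, and $\alpha_{ij}$ is closed because $\eta_i$ and $\eta_j$ are closed.

By Lemmas 1 and 2, $\phi_{ij}=e^{B_{ij}}$ is an isomorphism $\mathcal V_i\to\mathcal V_j\dotplus\alpha_{ij}$. Also $\phi_{jk}\phi_{ij}\phi_{ik}^{-1}=e^{\beta_{ijk}}$. By (1), the class of the gerbe is therefore $-\frac12p_1(\widetilde{\mathcal L},(\,,))$.

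Finally, $\widetilde P$ is, term by term, the cocycle of $(\mathcal L,\langle\,,\rangle)$ minus the cocycle of $(\operatorname{At}\Omega^1,\operatorname{tr})$. Hence the class is
$$-\tfrac12\big(p_1(\mathcal L,\langle\,,\rangle)-2\,ch_2(\Omega^1)\big)=ch_2(\Omega^1)-\tfrac12\,p_1(\mathcal L,\langle\,,\rangle).\qquad∎$$

## 7. The two earlier classifications

For $\mathcal L=\mathcal T$, the theorem is the Gorbounov–Malikov–Schechtman theorem. The operations of Proposition 4 are then those of [Che], with $H=-h$.

For Courant extensions, (V3) loses the term $vwf$ and the product $*$ becomes associative. Use $\widetilde{\mathcal L}=\mathcal L$ and $\lambda=\mathrm{id}$, and omit the term $\iota_x\nabla_\bullet\,df$ from the product. Then $A$ is $\mathcal O$-linear, and the same proof gives Bressler's class $-\frac12p_1(\mathcal L,\langle\,,\rangle)$.

In this case (6) gives exactly the gluing maps displayed in [Ch, §3.2], where $A_{ij}=-a_{ij}$. This confirms that the normalizations agree. (The 2-form $\beta_{ijk}$ is printed there without a factor $\frac12$; with our wedge convention, composing those maps gives $-\frac12\langle a_{ij},a_{jk}\rangle$.)
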